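\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cyc}{\operatorname{cyc}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\begin{document}
\title{Classification of marked root systems of arbitrary nullity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
K. Saito, and later A. Fialowski, K. Iohara and Y. Saito, classified the root systems of signature $(l,2,0)$ marked by a line in the radical. We classify the marked root systems of signature $(l,n,0)$ for every $n$ and every rational flag in the radical, with no assumption of reducedness. A complete invariant is a pair of coloured finite affine spaces. In type $BC_l$, $l\geq 3$, the isomorphism classes are the orbits of an affine parabolic group on the pairs of non-empty subsets of $\F_2^n$. We count the classes exactly and asymptotically. We also show how far such a classification can extend: there are countably many classes in signature $(1,n,1)$, while in every other indefinite signature isomorphism is a universal countable Borel equivalence relation.
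\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Non-reduced root systems form one series among the finite root systems, and four series among the affine root systems of I. Macdonald \cite{Mac72}. In 1985, K. Saito \cite{Sai85} defined root systems for a symmetric bilinear form of any signature $(\mu_+,n,\mu_-)$. The dimension $n$ of the radical is the nullity. For a semi-definite form, the nullities $0$, $1$ and $2$ give the finite, affine and elliptic root systems. He classified the elliptic root systems $R$ marked by a line $G$ in the radical, provided that $R/G$ is reduced.

Higher nullity was taken up in 1997 by B. Allison, S. Azam, S. Berman, Y. Gao and A. Pianzola \cite{AAB97}, whose axioms were compared with those of K. Saito in \cite{Aza02}. They described the reduced semi-definite systems, without marking, by means of semilattices. When the finite quotient is reduced, this brings their classification down to the similarity of semilattices. In type $BC_l$ one meets instead triples of interdependent subsets of a lattice. These triples were classified for $n\leq 3$, including the non-reduced ones, by S. Azam, V. Khalili and M. Yousofzadeh \cite{AKY05} in 2005. In 2024, A. Fialowski, K. Iohara and Y. Saito \cite{FIS24} completed the marked classification for $n=2$. They proved that the pairs $(R,G)$ with non-reduced $R/G$ form $40$ series and one exceptional type. As far as we know, neither the marked systems with $n\geq3$ nor the unmarked systems of type $BC_l$ with $n\geq 4$ have been classified.

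In this article, we classify the semi-definite root systems of every type and nullity, marked by an arbitrary rational flag in the radical (Theorem \ref{thm:main}). The isomorphism classes correspond bijectively to pairs of coloured finite affine spaces, which we call patterns, and the roots are recovered from them by one formula. In type $BC_l$ with $l\geq3$, a class is simply an orbit of pairs of non-empty subsets of $\F_2^n$ (Corollary \ref{cor:BC}). The classification of \cite{FIS24} becomes that of the colourings of the four vertices of a square (Example \ref{ex:2}). In nullity $3$, with a line as marking, its $40$ series are replaced by $766$ (Example \ref{ex:3}). We obtain the automorphism groups (Proposition \ref{prop:aut}) and the number of classes in every nullity (Theorem \ref{thm:count}), which grows doubly exponentially (Corollary \ref{cor:asym}).

One would then like to drop semi-definiteness, the only hypothesis left. Theorem \ref{thm:indef} shows that this is impossible as soon as the form is indefinite of rank at least $3$. There are then continuum many classes, and no Borel assignment of numbers or of sequences of finite diagrams separates them. The remaining signature is $(1,n,1)$; for reduced hyperbolic systems of rank $2$, see M. Tomie and Y. Yoshii \cite{TY17}. Here we prove that there are countably many quotients by the radical, with finitely many classes over each of them. We do not list these classes.

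Our argument uses several earlier ideas. The periodicity conditions of Lemma \ref{lem:per} and the splitting of the radical into two summands follow \cite[Ch.~II]{AAB97}, and Theorem \ref{thm:main} for unmarked systems with reduced finite quotient is essentially contained there. The step which settles type $BC_l$ is to merge the short roots and the halves of the longest roots into one coloured set, before choosing any lattice. It was suggested by the black and gray nodes of \cite{FIS24}. Data over $\F_2$ also classify the centreless Lie tori of type $BC_l$, $l\geq 3$, by B. Allison and G. Benkart \cite{AB10}. In nullity $1$, our four colours resemble the four kinds of orientifold planes which A. Hanany and J. Troost \cite{HT01} place at the ends of an affine diagram. The indefinite case combines a ping-pong estimate with a theorem of \cite{DJK94}, in the spirit of the work of G. Hjorth and A. Kechris \cite{HK00} on Riemann surfaces.

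The article has three parts. Part 1 recalls the definitions and proves a lemma on flags. In Part 2, Section \ref{sec:weak} constructs the semi-definite systems and shows that none is missing, Section \ref{sec:main} decides when two of them are isomorphic, and Section \ref{sec:count} counts them. Part 3 treats indefinite forms and is independent of Part 2. The data behind the numerical table are collected in Appendix \ref{app}.

\part{Marked root systems}

\section{Generalized root systems}

\subsection{General framework}
Let $F\neq0$ be a finite-dimensional real vector space with a symmetric bilinear form $I$ of signature $(\mu_+,n,\mu_-)$. Let $N$ be the radical of $I$ and $\pi:F\to F/N$ the projection. For a non-isotropic $\alpha$, put $\alpha^\vee=2\alpha/I(\alpha,\alpha)$ and $r_\alpha(x)=x-I(x,\alpha^\vee)\alpha$.

\begin{defn}[\cite{Sai85}]
A subset $R\subset F$ is a \textbf{root system} if
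\begin{enumerate}
\item[(R1)] $Q(R)=\Z R$ is a full lattice in $F$;
\item[(R2)] no element of $R$ is isotropic;
\item[(R3)] $r_\alpha(R)=R$ for all $\alpha\in R$;
\item[(R4)] $I(\beta,\alpha^\vee)\in\Z$ for all $\alpha,\beta\in R$;
\item[(R5)] $R$ is not the union of two non-empty orthogonal subsets.
\end{enumerate}
It is \textbf{reduced} if $R\cap 2R=\emptyset$. Its \textbf{Weyl group} $W(R)$ is generated by the $r_\alpha$, $\alpha\in R$. An \textbf{isomorphism} is a linear bijection carrying one root system onto the other.
\end{defn}

By (R4), a line contains at most four roots. The axioms are unchanged when $I$ is replaced by $-I$, so we assume $\mu_+\geq\mu_-$. A subspace is \textbf{defined over $\Z$} if it is spanned by elements of $Q(R)$. We use the following facts from \cite[\S1]{Sai85}.
\begin{enumerate}
\item[(F1)] An isomorphism multiplies the form by a non-zero constant.
\item[(F2)] A non-zero multiple of $I$ is integral on $Q(R)$, and $N$ is defined over $\Z$. If $G\subset N$ is defined over $\Z$, the image $R/G$ of $R$ in $F/G$ is a root system.
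\item[(F3)] If $\mu_-=0$, then $R/N$ is an irreducible finite root system, possibly of type $BC_l$.
\end{enumerate}
We always write $\Phi=R/N$.

\subsection{Marking}
Fix $r\geq1$. A \textbf{flag} in a vector space or a lattice $V$ is a chain $0=V_0\subset\dots\subset V_r=V$ of direct summands, repetitions being allowed. Its \textbf{type} is $d=(d_1,\dots,d_r)$, where $d_i$ is the rank of $V_i/V_{i-1}$. Set $|d|=\sum d_i$.

\begin{defn}
A \textbf{marking} of $R$ is a flag $\bG=(G_i)$ in $N$ whose members are defined over $\Z$. An isomorphism of marked root systems is required to carry each $G_i$ onto the corresponding subspace.
\end{defn}

The type $d=(n)$ gives the unmarked systems, and $d=(j,n-j)$ gives the systems marked by one subspace $G$ of dimension $j$. The marked elliptic root systems are the case $\mu_-=0$, $d=(1,1)$.

We write $\Z^d$, $\R^d$, $\F_p^d$ for $\Z^{|d|}$, $\R^{|d|}$, $\F_p^{|d|}$ with the coordinate flag of type $d$, and $P_d$ for the stabilizer of this flag in $GL_{|d|}$. A direct sum carries the sum of the flags.

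\begin{lemma}\label{lem:flag}
Let $p\in\{2,3\}$, and let $\Lambda,\tilde\Lambda$ be lattices with flags of type $d$.
\begin{enumerate}
\item Every subspace $V''$ of a flagged vector space $V$ has a complement $V'$ such that $V_i=(V_i\cap V')\oplus(V_i\cap V'')$ for all $i$.
\item Every isomorphism $\Lambda/p\Lambda\to\tilde\Lambda/p\tilde\Lambda$ of flagged spaces lifts to an isomorphism of flagged lattices.
\item If $M$ is a lattice with $p\Lambda\subset M\subset\Lambda$, there is an isomorphism of flagged lattices $\Lambda\cong\Z^a\oplus\Z^b$, with $a+b=d$, which carries $M$ onto $p\Z^a\oplus\Z^b$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose successively a complement $V'_i$ of $V_i\cap V''$ in $V_i$ containing $V'_{i-1}$, and take $V'=V'_r$.

(2) Both lattices are isomorphic to $\Z^d$, so we must show that $P_d(\Z)\to P_d(\F_p)$ is onto. The target is generated by the diagonal matrices and the elementary transvections which it contains. All of them lift, because $\F_p^\times=\{\pm1\}$.

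(3) By (1), there is an isomorphism $\F_p^a\oplus\F_p^b\to\Lambda/p\Lambda$ of flagged spaces carrying the second summand onto $M/p\Lambda$. Lift it by (2).
\end{proof}

\part{Classification for semi-definite forms}

In this part the signature is $(l,n,0)$. We first attach a marked root system to a pair of patterns and prove that every system arises in this way. Then we show that the patterns are invariants, and count them.

\section{Root systems attached to patterns}\label{sec:weak}

Let $\Phi$ be an irreducible finite root system spanning a Euclidean space $F_f$. Let $\Phi^\circ$ be the system of its indivisible roots. Thus $\Phi^\circ=\Phi$, except that $BC_l^\circ=B_l$, where $B_1=A_1$ and $B_2=C_2$. The words \emph{short} and \emph{long} refer to $\Phi^\circ$; if there is only one length, all its roots are short. Put $p=3$ for $G_2$, and $p=2$ otherwise.

\subsection{Patterns}
\begin{defn}
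A \textbf{colouring} of a set is a map $c$ from it to the set of the four subsets of $\{1,2\}$. Its support is $\supp c=\{x\mid c(x)\neq\emptyset\}$. A \textbf{pattern} of type $a$ is a colouring of $\F_p^a$ whose support is non-empty and spans $\F_p^a$ affinely. Two colourings of $\F_p^a$ are \textbf{equivalent} if they lie in one orbit of
\[ \Aff_a=\F_p^a\rtimes P_a(\F_p). \]
A colouring is \textbf{plain} if the union of its values is $\{1\}$, and \textbf{mixed} if this union is $\{1,2\}$. It is \textbf{full} if every value is $\{1\}$.
\end{defn}

A pair $(c,c')$ of patterns, of types $a$ and $b$, is \textbf{admissible} for $(\Phi,d)$ if $a+b=d$ and the conditions of Table \ref{tab:adm} hold. The entry $b=0$ means that $c'$ is the full pattern on a point. The last column will be explained in Theorem \ref{thm:count}.

\begin{table}[ht]
\caption{Admissible pairs}\label{tab:adm}
\renewcommand{\arraystretch}{1.15}
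\begin{tabular}{|l||c|c||c|}\hline
Type of $\Phi$ & $c$ & $c'$ & Generating series\\ \hline\hline
$A_l\ (l\geq2)$, $D_l\ (l\geq 4)$, $E_6,E_7,E_8$ & full & $b=0$ & $U$\\
$F_4$, $G_2$ & full & full & $U^2$\\
$C_l\ (l\geq3)$ & full & plain & $US_2$\\ \hline
$A_1$ & plain & $b=0$ & $S_2$\\
$B_2$ & plain & plain & $S_2^2$\\
$B_l\ (l\geq3)$ & plain & full & $S_2U$\\ \hline
$BC_1$ & mixed & $b=0$ & $S_4-2S_2$\\
$BC_2$ & mixed & plain & $(S_4-2S_2)S_2$\\
$BC_l\ (l\geq3)$ & mixed & full & $(S_4-2S_2)U$\\ \hline
\end{tabular}
\end{table}

The pair is \textbf{normalized} if both supports contain $0$. This can always be achieved by translations. For a normalized admissible pair, put $N=\R^a\oplus\R^b$ with its flag, extend the form by zero from $F_f$ to $F=F_f\oplus N$, and define
\begin{equation}\label{eq:model}
\begin{split}
R(c,c')={}&\{\,t(\gamma+(x,y))\mid \gamma\in\Phi^\circ\text{ short},\ t\in c(\bar x)\,\}\\
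&\cup\{\,\gamma+(px,y)\mid \gamma\in\Phi^\circ\text{ long},\ \bar y\in\supp c'\,\}.
\end{split}
\end{equation}
Here $(x,y)$ runs over $\Z^a\oplus\Z^b$, and a bar denotes reduction modulo $p$.

\subsection{Weak classification}
\begin{thm}\label{thm:weak}
{\rm(1)} The set $R(c,c')$ is a root system with quotient $\Phi$, and the flag of $N$ is a marking of type $d$.

{\rm(2)} Every marked root system of signature $(l,n,0)$ is isomorphic to one of these.
\end{thm}

\subsection{Proof of Theorem \ref{thm:weak}}
Let $N$ be any real vector space, and let $f,f'$ be colourings of $N$ whose supports contain $0$, with $f'$ plain. Write $f_\gamma=f$ for short $\gamma$ and $f_\gamma=f'$ for long $\gamma$, and set
\[ R[f,f']=\{\,t(\gamma+x)\mid \gamma\in\Phi^\circ,\ x\in N,\ t\in f_\gamma(x)\,\}\subset F_f\oplus N. \]
Let $\Lambda$ and $M$ be the groups generated by $\supp f$ and $\supp f'$. If there is no long root, $f'$ plays no role, and we agree that $\supp f'=2\Lambda$.

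\begin{lemma}\label{lem:per}
The set $R[f,f']$ satisfies {\rm(R3)} if and only if
\begin{enumerate}
\item[(i)] $f$ is $M$-periodic and $f'$ is $p\Lambda$-periodic;
\item[(ii)] $f$ is $\Lambda$-periodic, unless $\Phi^\circ$ is of type $B_l$, $l\geq1$;
\item[(iii)] $f'$ is $M$-periodic, unless $\Phi^\circ$ is of type $C_l$, $l\geq2$.
\end{enumerate}
Condition {\rm(i)} implies $p\Lambda\subset M\subset\Lambda$.
\end{lemma}

\begin{proof}
The last assertion holds because both supports contain $0$. For $\beta,\gamma\in\Phi^\circ$ and $x,y\in N$, we have
\begin{equation}\label{eq:refl}
r_{\beta+y}(\gamma+x)=r_\beta(\gamma)+x-I(\gamma,\beta^\vee)y.
\end{equation}
Apply this to both $\beta$ and $-\beta$. It shows that (R3) holds if and only if, for all $\beta$ and $\gamma$, every element of $I(\gamma,\beta^\vee)\supp f_\beta$ is a period of $f_\gamma$. So only the greatest common divisor of the $I(\gamma,\beta^\vee)$ matters, where $\beta$ runs over the roots of one length.

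This divisor is $1$ for $\gamma$ short and $\beta$ long, and it is $p$ for $\gamma$ long and $\beta$ short. This gives (i) when there are two lengths. For equal lengths the divisor is $1$ if the roots of that length contain a system of type $A_2$, and is $2$ otherwise. The second case occurs exactly for the short roots of $B_l$, $l\geq 1$, and the long roots of $C_l$, $l\geq 2$. The first case gives (ii) and (iii). In the second case $p=2$, and the resulting $2\Lambda$-periodicity of $f$, or $2M$-periodicity of $f'$, already follows from (i). Finally, when there is one length, (iii) holds by our convention, and (i) says that $f$ is $2\Lambda$-periodic, which is the condition for $\beta=\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weak}]
(1) Put $f(x,y)=c(\bar x)$ on $\Z^a\oplus\Z^b$ and $f'(px,y)=c'(\bar y)$ on $p\Z^a\oplus\Z^b$, and extend both by $\emptyset$. Then $R=R(c,c')$ equals $R[f,f']$. As $c$ and $c'$ are normalized patterns,
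\begin{equation}\label{eq:LM}
\Lambda=\Z^a\oplus\Z^b,\qquad M=p\Z^a\oplus\Z^b.
\end{equation}
Table \ref{tab:adm} and Lemma \ref{lem:per} give (R3). The table also gives $\pi(R)=\Phi$, which implies (R2), (R4) and (R5). Finally,
\begin{equation}\label{eq:Q}
2(Q(\Phi)\oplus\Lambda)\subset Q(R)\subset Q(\Phi)\oplus\Lambda .
\end{equation}
Hence (R1) holds and the flag is defined over $\Z$.

(2) Let $(R,\bG)$ be given, with $\bG$ of type $d$. For $x\in\pi^{-1}(\Phi^\circ)$, set
\[ \kappa(x)=\{\,t\in\{1,2\}\mid tx\in R\,\}. \]
The colouring $\kappa$ is $W(R)$-invariant and determines $R$. By a \textbf{frame} we mean a lift $\gamma_1,\dots,\gamma_l\in\supp\kappa$ of a simple system of $\Phi^\circ$. Note that $\gamma_i$ need not be a root, but $r_{\gamma_i}$ belongs to $W(R)$.

Choose a frame and identify its span $F_f$ with $F/N$. The $r_{\gamma_i}$ fix $N$ pointwise and generate $W(\Phi)$, which is transitive on the roots of each length. So the colouring $f_\gamma(x)=\kappa(\gamma+x)$ of $N$ depends only on the length of $\gamma\in\Phi^\circ$. Its support contains $0$, and it is plain unless $2\gamma\in\Phi$, in which case it is mixed. Thus $R=R[f,f']$, and Lemma \ref{lem:per} applies.

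In particular \eqref{eq:Q} holds, so $\Lambda$ is a full lattice in $N$ and $(\Lambda\cap G_i)$ is a flag of type $d$. By Lemma \ref{lem:flag} (3), we may assume \eqref{eq:LM}. By (i), the colourings $f$ and $f'$ descend to colourings $c$ of $\Lambda/M=\F_p^a$ and $c'$ of $M/p\Lambda=\F_p^b$. Their supports contain $0$ and generate these spaces, so they are patterns. By (ii) and (iii) the pair is admissible, and $R=R(c,c')$.
\end{proof}

\section{Main theorem}\label{sec:main}

\subsection{Classification in terms of patterns}
Objects attached to a second root system carry a tilde.

\begin{lemma}\label{lem:frame}
Let $(\gamma_i)$ be a frame of $R$. A linear bijection $\varphi:F\to\tilde F$ carries $R$ onto $\tilde R$ if and only if it carries $N$ onto $\tilde N$, induces an isomorphism $\Phi\to\tilde\Phi$, and satisfies
\[ \tilde\kappa(\varphi(\gamma_i+x))=\kappa(\gamma_i+x)\qquad(1\leq i\leq l,\ x\in N). \]
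\end{lemma}

\begin{proof}
Necessity follows from (F1) and the definition of $\kappa$. Conversely, the conditions show that $(\varphi(\gamma_i))$ is a frame of $\tilde R$. Each root length of $\Phi^\circ$ occurs in a simple system, so the colourings of $N$ and $\tilde N$ attached to these two frames correspond under $\varphi$. Both root systems are recovered from these colourings by the formula defining $R[f,f']$.
\end{proof}

We can now state the main result.

\begin{thm}\label{thm:main}
Let $\Phi$ be an irreducible finite root system of rank $l$, reduced or not. Let $n\geq0$, and let $d$ be any type with $|d|=n$. Then \eqref{eq:model} induces a bijection between
\begin{enumerate}
\item[(a)] the pairs $(c,c')$ admissible for $(\Phi,d)$, each of the two patterns being taken up to equivalence, and
\item[(b)] the isomorphism classes of root systems of signature $(l,n,0)$ with quotient $\Phi$ and with a marking of type $d$.
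\end{enumerate}
\end{thm}

\begin{proof}
By Theorem \ref{thm:weak}, it remains to decide when the marked systems $R=R(c,c')$ and $\tilde R=R(\tilde c,\tilde c')$ are isomorphic. A simple system $(\gamma_i)$ of $\Phi^\circ\subset F_f$ is a frame of both.

Suppose that the patterns are equivalent. By Lemma \ref{lem:flag} (2), the linear parts of the two equivalences lift to an element $g\in P_a(\Z)\times P_b(\Z)$. It preserves $\Lambda$, $M$ and the marking. Lift their translation parts to $v\in\Lambda$ and $v'\in M$. Then
\begin{equation}\label{eq:iso}
\tilde f(gx+v)=f(x),\qquad \tilde f'(gx+v')=f'(x)\qquad(x\in N).
\end{equation}
Define $\varphi$ to be $g$ on $N$, and set $\varphi(\gamma_i)=\gamma_i+v$ for short $\gamma_i$ and $\varphi(\gamma_i)=\gamma_i+v'$ for long $\gamma_i$. By Lemma \ref{lem:frame}, $\varphi$ is an isomorphism of marked root systems.

Conversely, let $\varphi$ be an isomorphism and put $g=\varphi|_N$. The image of a short $\gamma_i$ is $\tilde\gamma+v$ with $\tilde\gamma$ short and $v\in\tilde N$. A long $\gamma_i$ gives $v'$ in the same way. Lemma \ref{lem:frame} yields \eqref{eq:iso}. Each of $\Lambda,M,\tilde\Lambda,\tilde M$ is generated by the differences of the points of the corresponding support. Hence
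\[ g\Lambda=\tilde\Lambda,\qquad gM=\tilde M,\qquad v\in\tilde\Lambda,\qquad v'\in\tilde M. \]
If there is no long root, the assertions on $f'$ and $M=2\Lambda$ hold with $v'=0$. So $x\mapsto gx+v$ and $x\mapsto gx+v'$ induce affine bijections
\[ \Lambda/M\to\tilde\Lambda/\tilde M,\qquad M/p\Lambda\to\tilde M/p\tilde\Lambda. \]
The flags of $\Lambda/M=\F_p^a$ and $M/p\Lambda=\F_p^b$ are the images of $(\Lambda\cap G_i)$ and $(M\cap G_i)$, so $g$ respects them. Thus the types agree, and \eqref{eq:iso} says that the patterns are equivalent.
\end{proof}

\begin{prop}\label{prop:aut}
Let $R=R(c,c')$.
\begin{enumerate}
\item For $0\leq i\leq r$, the quotient $R/G_i$ is non-reduced if and only if some coset of the $i$-th member of the flag of $\F_p^a$ contains points $x,y$, possibly equal, with $1\in c(x)$ and $2\in c(y)$.
\item Let $T_i$ be the lattice of periods of $f_{\gamma_i}$. Let $\Gamma$ be the group of all $g\in GL(N)$ which preserve $\Lambda$, $M$ and $\bG$, and carry each of $c,c'$ to a translate of itself. Restriction to $N$ gives an exact sequence
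\[ 1\to(T_1\oplus\dots\oplus T_l)\rtimes\Aut(\Phi)\to\Aut(R,\bG)\to\Gamma\to1. \]
\item There is a root system in $F$ with the same marking and the same reflections as $R$, all of whose quotients are reduced.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The quotient is non-reduced if and only if there are roots $\gamma+u$ and $2(\gamma+w)$, with $\gamma$ short, such that $u-w\in G_i$. This means that $1\in f(u)$, $2\in f(w)$ and $u-w\in\Lambda\cap G_i$. As $f$ is $M$-periodic, we may pass to $\Lambda/M$.

(2) The proof of Theorem \ref{thm:main} shows that a flag-preserving $g$ extends to an automorphism exactly when \eqref{eq:iso}, with $\tilde f=f$ and $\tilde f'=f'$, holds for some $v,v'$. This says that $g\in\Gamma$. The group $\Aut(\Phi)$, acting on $F_f$, preserves $R$. A map which is trivial on $N$ and on $F/N$ has the form $\gamma_i\mapsto\gamma_i+v_i$. By Lemma \ref{lem:frame}, it preserves $R$ if and only if $v_i\in T_i$ for all $i$.

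(3) Replace every non-empty value of $c$ by $\{1\}$. The new pair is admissible for $(\Phi^\circ,d)$, and the lines spanned by the roots do not change.
\end{proof}

By (3), the Weyl groups of the elliptic systems of \cite{FIS24} all occur, with the same reflections and marking, in the list of \cite{Sai85}.

\subsection{Type $BC_l$}
\begin{lemma}\label{lem:span}
The equivalence classes of colourings of $\F_2^d$ with non-empty support correspond bijectively to the equivalence classes of patterns over $\F_2$ of all types $a$ with $a_i\leq d_i$ for every $i$. The set of non-empty values is preserved.
\end{lemma}

\begin{proof}
Extend a pattern on $\F_2^a$ by $\emptyset$ to $\F_2^a\oplus\F_2^{d-a}\cong\F_2^d$. Every class arises in this way: translate the support so that it contains $0$, and apply Lemma \ref{lem:flag} (1) to its span. An equivalence of patterns extends by the identity on the second summand. An equivalence of the extensions restricts to the affine spans of their supports, with the induced flags.
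\end{proof}

A mixed colouring $c$ amounts to the two non-empty sets $A=\{x\mid 1\in c(x)\}$ and $B=\{x\mid 2\in c(x)\}$. Theorem \ref{thm:main}, Proposition \ref{prop:aut} (1) and Lemma \ref{lem:span} therefore give the following.

\begin{cor}\label{cor:BC}
For $l\geq3$, the isomorphism classes of root systems with quotient $BC_l$ and a marking of type $d$ correspond bijectively to the $\Aff_d$-orbits of pairs $(A,B)$ of non-empty subsets of $\F_2^d$. For $l=1$, they correspond to the orbits for which $A\cup B$ spans affinely. The quotient $R/G_i$ is reduced if and only if $A$ and $B$ are disjoint modulo the $i$-th member of the flag.
\end{cor}

\begin{ex}[The elliptic case]\label{ex:2}
Let $d=(1,1)$ and $l\geq3$. The plane $\F_2^d$ consists of two lines in the marked direction, and $\Aff_d$ is the group of order $8$ preserving this partition. A line can be coloured in $10$ ways up to exchanging its points. So there are $\binom{11}{2}=55$ classes of colourings. Of these, $6+6-1=11$ are not mixed, which leaves $44$.

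The quotient $R/G$ is reduced when $A$ lies in one line and $B$ in the other. This gives the $4$ series of \cite{Sai85}. The other $40$ are the series of \cite{FIS24}. There are $\binom72-11=10$ classes with $A\cap B=\emptyset$, so $R$ is reduced in $6$ of these $40$ cases and non-reduced in $34$.

For $l=2$ there is exactly one more admissible pair. In it, $c$ is a point coloured $\{1,2\}$ and $c'$ is supported on three points of a plane. This is the exceptional system $BB_2^{\vee(2)\ast}$. For $l=1$ the spanning condition leaves $35$ classes, of which $32$ have non-reduced quotient. These numbers agree with \cite{FIS24}.
\end{ex}

\begin{ex}[Nullity three]\label{ex:3}
Let $d=(1,2)$ and $l\geq3$. There are four lines in the marked direction. The group $\Aff_d$ permutes them arbitrarily. It exchanges the two points on any even number of them, since the affine functions on $\F_2^2$ are those of even weight. So a class of colourings is a multiset of four unordered pairs of colours, together with a parity if each of the four pairs consists of two different colours.

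There are $\binom{13}4+\binom94=841$ such classes. With only two colours available there are $\binom64+1=16$, so $31$ classes are not mixed. Hence there are $810$ marked root systems. The quotient $R/G$ is reduced when no line meets both $A$ and $B$. This allows five kinds of lines, two of them with different colours, and gives $\binom84+\binom54-31=44$ classes. The remaining $766$ have non-reduced quotient.
\end{ex}

\section{The number of isomorphism classes}\label{sec:count}

\subsection{Generating series}
Let $\nu_k(d)$ be the number of $\Aff_d$-orbits of maps from $\F_2^d$ to a set with $k$ elements, and let $n=|d|$. Write $\cyc$ for the number of cycles of a permutation. For $g\in GL_n(\F_2)$, let $\sigma_d(g)$ be the number of $g$-stable flags of type $d$, and put
\[ \zeta_g(k)=2^{-n}\sum_{v\in\F_2^n}k^{\cyc(x\mapsto gx+v)}. \]
Burnside's lemma, averaged over all flags of type $d$, gives
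\begin{equation}\label{eq:burn}
\nu_k(d)=\frac1{|\Aff_d|}\sum_{h\in\Aff_d}k^{\cyc(h)}
=\frac1{|GL_n(\F_2)|}\sum_{g}\sigma_d(g)\zeta_g(k).
\end{equation}
Define power series in $z=(z_1,\dots,z_r)$ by
\[ U=\prod_{i=1}^r\frac1{1-z_i},\qquad S_k=U^{-1}\sum_d(\nu_k(d)-1)z^d. \]

\begin{thm}\label{thm:count}
The number of isomorphism classes of root systems with finite quotient $\Phi$ and a marking of type $d$ is the coefficient of $z^d$ in the last column of Table \ref{tab:adm}. To count only the reduced systems, replace $S_4$ by $S_3$. These numbers do not change when $d_1,\dots,d_r$ are permuted. In particular, markings of dimensions $j$ and $n-j$ give equally many classes.
\end{thm}

\begin{proof}
There is one full pattern of each type, so the full patterns have series $U$. Fix $k$ colours, one of which is $\emptyset$. By Lemma \ref{lem:span}, the classes of patterns using only these colours have series $S_k$. A pattern which is not mixed uses only $\emptyset,\{1\}$ or only $\emptyset,\{2\}$. By Proposition \ref{prop:aut} (1), $R$ is reduced exactly when the colour $\{1,2\}$ is absent. The first two assertions now follow from Theorem \ref{thm:main}.

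A matrix is conjugate to its transpose, so it has as many stable subspaces of dimension $j$ as of codimension $j$. Applying this to the action of $g$ on $V_{i+1}/V_{i-1}$, with the members of the flag other than $V_i$ fixed, shows that $\sigma_d(g)$ is symmetric in $d_i,d_{i+1}$. By \eqref{eq:burn}, the series $S_k$ are symmetric.
\end{proof}

Table \ref{tab:num} gives the values for $2\leq n\leq4$ and $r\leq2$, obtained from Appendix \ref{app}.

\begin{table}[ht]
\caption{Numbers of isomorphism classes}\label{tab:num}
\small
\begin{tabular}{|l||r|r|r|r|r|r|r|}\hline
$d$ & $(2)$ & $(1,1)$ & $(3)$ & $(1,2)$ & $(4)$ & $(1,3)$ & $(2,2)$\\ \hline\hline
$\nu_2$ & 5&6&10&16&32&76&106\\
$\nu_3$ & 15&21&60&141&996&5736&10446\\
$\nu_4$ & 35&55&271&841&29821&292021&613041\\ \hline
$BC_1$ & 21&35&226&745&29506&290834&611254\\
$BC_2$ & 27&45&260&825&29816&292024&613042\\
$BC_l$, $l\geq3$ & 26&44&252&810&29758&291870&612830\\
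\quad with $R$ reduced & 6&10&41&110&933&5585&10235\\ \hline
\end{tabular}
\end{table}

\subsection{Large nullity}
\begin{cor}\label{cor:asym}
As $n=|d|\to\infty$, the number of classes with quotient $BC_l$ and a marking of type $d$ is
\[ (1+o(1))\,\frac{4^{2^n}}{2^n\,|P_d(\F_2)|}, \]
uniformly in $l\geq1$ and $d$. The proportion of reduced systems among them tends to $0$.
\end{cor}

\begin{proof}
An affine bijection other than the identity fixes at most half of the points, so it has at most $\frac34 2^n$ cycles. Since $|\Aff_d|\leq2^{n^2+n}$, formula \eqref{eq:burn} shows that $\nu_4(d)$ has the stated asymptotics. At most $(2^{n+1}+2)2^{2^n}$ colourings are supported in an affine hyperplane or are not mixed. So the pairs with $b=0$ have the same asymptotics, and at most $3^{2^n}$ of them give reduced systems. There are at most $2^n$ other values of $b$. Each contributes at most $4^{2^{|a|}}2^{2^{|b|}}\leq4\cdot2^{2^n}$ pairs, which is negligible.
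\end{proof}

\part{Indefinite forms}

By Part 2, a semi-definite signature carries finitely many marked root systems of each type $d$. We now determine what happens in all other signatures.

\section{The range of the classification}

We recall some terminology from \cite{DJK94}. A Borel equivalence relation on a standard Borel space is \textbf{countable} if its classes are countable. Such a relation $E$ is \textbf{universal} if, for every countable Borel equivalence relation $E'$, there is a Borel map $\psi$ with $x\,E'\,y\iff\psi(x)\,E\,\psi(y)$. A universal relation has continuum many classes. It admits no Borel complete invariant with values in a standard Borel space, because eventual equality of binary sequences admits none. We use the following result \cite[Proposition 1.8]{DJK94}: \emph{for a free group $K$ of rank two, equivalence under left translation is a universal relation on the subsets of $K$.}

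Fix a signature and a type $d$. By (R1) and (F2), every marked root system is isomorphic to one with $R\subset\Z^{\dim F}$ and with rational $I$ and $\bG$. These triples $(I,\bG,R)$ form a standard Borel space. Isomorphisms between them are rational matrices, so isomorphism is a countable Borel equivalence relation.

\begin{thm}\label{thm:indef}
Fix a signature $(\mu_+,n,\mu_-)$ with $\mu_+\geq\mu_-\geq1$, and a type $d$ with $|d|=n$.
\begin{enumerate}
\item If $\mu_+=1$, the possible quotients $\Phi$ form a countably infinite set of isomorphism classes. Each of them is the quotient of finitely many marked root systems of type $d$, up to isomorphism.
\item If $\mu_+\geq2$, isomorphism of marked root systems of type $d$ is a universal countable Borel equivalence relation. This remains true if all $R/G_i$ are required to be non-reduced, or all to be reduced.
\end{enumerate}
\end{thm}

\section{Proof of Theorem \ref{thm:indef}}

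Formula \eqref{eq:refl} holds in every signature. It shows that, for a root system $\Phi$ with non-degenerate form, $\Phi+\Z^d$ is a marked root system of type $d$ with quotient $\Phi$.

\subsection{Signature $(1,n,1)$}
Let $\Phi$ have signature $(1,0,1)$. The group $O(1,1)/\{\pm1\}$ is the isometry group of a real line, on which $r_\gamma$ acts as the reflection about a point. Two roots give the same point exactly when they are proportional or orthogonal. By (R1) and (R5), at least two points occur. The set of these points is stable under the reflections about its elements. It is discrete, because $W(\Phi)$ preserves a lattice. Hence it is an arithmetic progression.

Choose $\alpha,\beta\in\Phi$ giving consecutive points, and put $W_0=\langle r_\alpha,r_\beta\rangle$. Let $\Sigma$ be the set of roots proportional or orthogonal to $\alpha$ or to $\beta$. Then $|\Sigma|\leq16$ and $\Phi=W_0\Sigma$. So $\Phi$ is determined by the two Cartan integers of $\alpha,\beta$ and the rational coordinates of $\Sigma$ in the basis $(\alpha,\beta)$. This leaves countably many possibilities. There are infinitely many: two vectors of norm $1$ with integral product $k\geq2$ generate a root system whose roots have norm $1$ and whose lattice has determinant $1-k^2$.

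Now let $R$ have quotient $\Phi$. Lift $\alpha,\beta$ to $R$ and identify their span with $F/N$. The sets $X_\gamma=\{x\in N\mid\gamma+x\in R\}$ satisfy $X_{w\gamma}=X_\gamma$ for $w\in W_0$. So those with $\gamma\in\Sigma$ determine $R$. Let $\Lambda_\gamma$ be the group generated by $X_\gamma-X_\gamma$, and put $\Lambda=\sum_{\gamma\in\Sigma}\Lambda_\gamma\subset Q(R)$. Let $m$ be the least common multiple of the non-zero integers $I(\gamma,\delta^\vee)$ with $\gamma,\delta\in\Sigma$.

Applying two reflections $r_{\delta+y}$ and $r_{\delta+y'}$, with $y,y'\in X_\delta$, shows that $X_\gamma$ is $I(\gamma,\delta^\vee)\Lambda_\delta$-periodic. If $\gamma,\delta\in\Sigma$ are not orthogonal, $X_\gamma$ is therefore $m\Lambda_\delta$-periodic, and $m\Lambda_\delta\subset\Lambda_\gamma$. If they are orthogonal, one of $\alpha,\beta$ is orthogonal to neither. It follows that every $X_\gamma$ is $m^2\Lambda$-periodic.

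Let $\gamma\in\Sigma$ and $x\in X_\gamma$, and choose $\delta\in\{\alpha,\beta\}$ not orthogonal to $\gamma$. On $F/N$ we have $r_\gamma\in\{\pm r_\alpha,\pm r_\beta\}$, so $r_\gamma\delta\in\pm W_0\delta=W_0\delta$. As $r_{\gamma+x}(\delta)$ is a root and $0\in X_\delta$, we get $-I(\delta,\gamma^\vee)x\in X_\delta\subset\Lambda$. Hence $X_\gamma\subset m^{-1}\Lambda$. In particular $\Lambda$ is a full lattice in $N$, and with its flag it is isomorphic to $\Z^d$. Thus $(R,\bG)$ is determined by at most $16$ subsets of the finite set $m^{-1}\Z^d/m^2\Z^d$. This proves (1). \qed

\subsection{Forms of rank at least three}
Suppose $\mu_+\geq2$, and put $D=\mu_++\mu_-\geq3$.

\medskip\noindent\textbf{Step 1.} We construct vectors of norm $1$ with large negative products. Let $q$ be a diagonal quadratic form on $\R^{D-2}$ with $\mu_+-1$ coefficients $1$ and $\mu_--1$ coefficients $-1$. Let $I$ be the bilinear form on $\R^D$ with quadratic form $(y,z,x)\mapsto yz+q(x)$. It has signature $(\mu_+,0,\mu_-)$. The vectors $u(x)=(1,1-q(x),x)$ satisfy
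\[ I(u(x),u(x'))=1-\tfrac12q(x-x'). \]
There are rational points $x_0,\dots,x_D$ such that
\begin{enumerate}
\item[(a)] $q(x_i-x_j)>0$ for $i\neq j$;
\item[(b)] the numbers $q(x_0-x_j)$, $1\leq j\leq D$, are distinct;
\item[(c)] the vectors $(1,q(x_i),x_i)$ span $\R^D$.
\end{enumerate}
Indeed, (a) and (b) are open conditions, and they hold for $x_i=i\xi$ with $q(\xi)>0$. Condition (c) holds on a dense open set, since $1$, $q$ and the coordinates are linearly independent polynomials.

Choose a large integer $\tau$ with $\tau x_i\in2\Z^{D-2}$ for all $i$, and put $\beta_i=u(\tau x_i)\in\Z^D$. These vectors have norm $1$ and span $\R^D$. For $i\neq j$, the numbers
\[ e_{ij}=-I(\beta_i,\beta_j)=\tfrac12\tau^2q(x_i-x_j)-1 \]
are integers, and $e_{01},\dots,e_{0D}$ are distinct. Let $e$ be the least $e_{ij}$. We take $\tau$ so large that $e\geq2$ and $e^3>2e_{0j}^2$ for $1\leq j\leq D$.

\medskip\noindent\textbf{Step 2.} Let $\mathcal W$ be the free product of groups $\langle s_0\rangle,\dots,\langle s_D\rangle$ of order two, with $s_i$ acting as $r_{\beta_i}$. Take indices $i_0,i_1,\dots$ with consecutive terms distinct. Put $\lambda_k=s_{i_k}\cdots s_{i_1}\beta_{i_0}$ and $y_k=I(\beta_{i_k},\lambda_k)$. We claim that
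\begin{equation}\label{eq:pp}
y_k\geq e^k,\qquad I(\beta_j,\lambda_k)\leq-ey_k\quad(j\neq i_k).
\end{equation}
This is clear for $k=0$. Assume it for $k$, and put $i=i_{k+1}$. Then $y_{k+1}=-I(\beta_i,\lambda_k)\geq ey_k$ and $\lambda_{k+1}=\lambda_k+2y_{k+1}\beta_i$. For $j\neq i$ we obtain
\[ I(\beta_j,\lambda_{k+1})\leq y_k-2ey_{k+1}\leq-ey_{k+1}, \]
which proves the claim.

Deleting $s_0$ from either end of a reduced word $w$ does not change $|I(\beta_0,w\beta_0)|$. So \eqref{eq:pp} gives
\begin{equation}\label{eq:val}
|I(\beta_0,w\beta_0)|\ \begin{cases}
=1&\text{if }w\in\langle s_0\rangle,\\
=2e_{0j}^2-1&\text{if }w\in\langle s_0\rangle s_j\langle s_0\rangle,\ j\geq1,\\
\geq e^3&\text{otherwise.}
\end{cases}
\end{equation}
By Step 1, the value determines the case and the index $j$. In particular $w\mapsto w\beta_0$ is a bijection of $\mathcal W$ onto $\Delta=\mathcal W\beta_0$, and no two elements of $\Delta$ are orthogonal. The set $\Delta$ lies in $\sum\Z\beta_i$, on which $I$ is integral. It spans $\R^D$, since $s_j\beta_0=\beta_0+2e_{0j}\beta_j$.

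\medskip\noindent\textbf{Step 3.} Put $H=\langle s_1,\dots,s_D\rangle$, and let $\rho:\mathcal W\to H$ be the retraction with $\rho(s_0)=1$. Define $\rho$ on $\Delta$ by $\rho(w\beta_0)=\rho(w)$. The proper subgroup $K=\langle s_1s_2,s_1s_3\rangle$ of $H$ is free of rank two. For $Y\subset K$, set
\[ \Phi_Y=\Delta\cup\{\,2\alpha\mid\alpha\in\Delta,\ \rho(\alpha)\notin Y\,\},\qquad
\Psi_Y=\Phi_Y\setminus\{\,\alpha\in\Delta\mid\rho(\alpha)\notin Y\,\}. \]
The reflection in $w\beta_0$ is given by $ws_0w^{-1}\in\ker\rho$, so it preserves the fibres of $\rho$ in $\Delta$. Hence both sets satisfy (R3). For $\alpha,\beta\in\Delta$ and $t,t'\in\{1,2\}$, the number $I(t\alpha,(t'\beta)^\vee)=2tI(\alpha,\beta)/t'$ is an integer. The other axioms follow from Step 2. So $\Phi_Y$ is a non-reduced root system and $\Psi_Y$ is a reduced one.

If $Y'=hY$ with $h\in K$, then $h$ carries $\Phi_Y$ onto $\Phi_{Y'}$ and $\Psi_Y$ onto $\Psi_{Y'}$.

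\medskip\noindent\textbf{Step 4.} Conversely, let $\varphi$ be an isomorphism $\Phi_Y\to\Phi_{Y'}$ or $\Psi_Y\to\Psi_{Y'}$. The system $\Psi_\emptyset$ is the only one with a single root length, so we may set it aside. In all others the norms are exactly $1$ and $4$. By (F1), $\varphi$ is an isometry, and hence $\varphi(\Delta)=\Delta$.

Put $\theta(w)=\rho(\varphi(w\beta_0))$. Since $\rho(-\alpha)=\rho(\alpha)$, we have $\theta(ws_0)=\theta(w)$. By \eqref{eq:val}, for $\alpha,\alpha'\in\Delta$ and $j\geq 1$,
\[ |I(\alpha,\alpha')|=2e_{0j}^2-1\quad\Longrightarrow\quad\rho(\alpha')=\rho(\alpha)s_j. \]
Applied to $\varphi(w\beta_0)$ and $\varphi(ws_j\beta_0)$, this gives $\theta(ws_j)=\theta(w)s_j$. Therefore $\theta(w)=h\rho(w)$ with $h=\theta(1)\in H$. That is, $\rho(\varphi(\alpha))=h\rho(\alpha)$ on $\Delta$. As $\varphi$ respects the property that $2\alpha$ is a root, $Y'=hY$. Both sets lie in $K$, so either both are empty or $h\in K$.

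Thus $\Phi_Y+\Z^d$ and $\Phi_{Y'}+\Z^d$ are isomorphic as marked root systems if and only if $Y'$ is a left $K$-translate of $Y$, and the same holds for $\Psi$. These systems depend continuously on $Y$. All quotients of $\Phi_Y+\Z^d$ by members of the flag are non-reduced, and all those of $\Psi_Y+\Z^d$ are reduced. The result quoted from \cite{DJK94} now proves (2). \qed

\appendix
\section{Data for nullity at most four}\label{app}

For $n\leq2$, the full affine group is the symmetric group of $\F_2^n$. Together with the description of $\Aff_{(1,1)}$ in Example \ref{ex:2}, this gives
\[ \nu_k(0)=k,\quad \nu_k(1)=\binom{k+1}2,\quad \nu_k(2)=\binom{k+3}4,\quad \nu_k(1,1)=\binom{\nu_k(1)+1}2. \]
Zero entries of $d$ may be omitted. For $n=3,4$, the terms of \eqref{eq:burn} are listed below. Here $J_m$ is a unipotent Jordan block of size $m$, and $\Omega$, $\Omega_2$ are the companion matrices of $X^2+X+1$ and of its square. Products denote block sums. The cycle numbers follow from the numbers of fixed points of the powers of $x\mapsto gx+v$. Such a map has $|\ker(g-1)|$ fixed points if $v\in\operatorname{im}(g-1)$, and none otherwise.

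\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|c|c||r|r|r|l|}\hline
$n$ & $g$ & number of $g$ & $\sigma_{(1,n-1)}$ & $\sigma_{(2,n-2)}$ & $\zeta_g(k)$\\ \hline\hline
3 & $J_1^3$ & 1&7&7& $(k^8+7k^4)/8$\\
& $J_2J_1$ & 21&3&3& $(k^6+k^4+2k^2)/4$\\
& $J_3$ & 42&1&1& $(k^4+k^2)/2$\\
& $\Omega J_1$ & 56&1&1& $(k^4+k^2)/2$\\
& order $7$ & 48&0&0& $k^2$\\ \hline
4 & $J_1^4$ & 1&15&35& $(k^{16}+15k^8)/16$\\
& $J_2J_1^2$ & 105&7&11& $(k^{12}+3k^8+4k^4)/8$\\
& $J_2^2$ & 210&3&7& $(k^{10}+3k^4)/4$\\
& $J_3J_1$ & 1260&3&3& $(k^8+k^6+2k^4)/4$\\
& $J_4$ & 2520&1&1& $(k^6+k^2)/2$\\
& $\Omega J_1^2$ & 1120&3&2& $(k^8+3k^4)/4$\\
& $\Omega J_2$ & 3360&1&2& $(k^6+k^2)/2$\\
& $\Omega\Omega$ & 112&0&5& $k^6$\\
& $\Omega_2$ & 1680&0&1& $k^4$\\
& order $5$ & 1344&0&0& $k^4$\\
& order $7$ & 5760&1&0& $(k^4+k^2)/2$\\
& order $15$ & 2688&0&0& $k^2$\\ \hline
\end{tabular}
\end{center}

\end{document}
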